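\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\F{{\mathbb F}}
\def\cM{{\mathcal M}}
\def\cG{{\mathcal G}}
\newcommand{\diff}{\,\mathrm{d}}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}

\title{Sharp duality for outer $L^p_\mu(\ell^r)$ spaces in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
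For every $\sigma$-finite setting and all $1\le p,r\le\infty$, we determine up to an absolute factor the best constant in the duality between the outer spaces $L^p_\mu(\ell^r)$ and $L^{p'}_\mu(\ell^{r'})$ of Do and Thiele. It is a power of a quantity defined by chains of sets and by the measures dominated by $\mu$. The same formula gives the best constant in the triangle inequality, under a continuity assumption when $r=\infty$. In particular, we characterize the outer measures for which Fraccaroli's duality theorem extends to $p=1$ or to $r=\infty$. On sets with $n$ points the worst constant is comparable to $\min(p',\log n)^{1/r'}\min(r,\log n)^{1/p}$, uniformly in $p,r,n$. We also construct an outer measure for which duality holds for all exponents, although it is not equivalent to any strongly subadditive one.
\end{abstract}

\maketitle

\section{Introduction}

The outer $L^p$ spaces of Do and Thiele \cite{DT} play the role of mixed norm spaces on sets with no product structure. We study how closely their duality theory follows that of mixed norms.

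A \emph{setting} $(X,\mu,\omega)$ consists of a $\sigma$-finite measure space $(X,\Sigma,\omega)$ with $\omega(X)>0$ and an \emph{outer measure} $\mu\colon\Sigma\to[0,\infty]$, that is, a monotone, countably subadditive function with $\mu(\emptyset)=0$. As in \cite{Fweak}, we require that $X$ is a countable union of sets of finite outer measure and that $\mu(A)=0$ implies $\omega(A)=0$. The setting is \emph{finite} if $X$ is finite, $\Sigma$ is its power set, and $\omega$ charges every point. All sets and functions are measurable, and functions take values in $[0,\infty]$ unless we say otherwise.

For $1\le r\le\infty$ and $1\le p<\infty$, put
\begin{align*}
\norm{f}_{\infty,r}&=\sup\{\mu(A)^{-1/r}\norm{f1_A}_{L^r(\omega)}\colon 0<\mu(A)<\infty\},\\
\mu(\ell^r(f)>\lambda)&=\inf\{\mu(B)\colon \norm{f1_{B^c}}_{\infty,r}\le\lambda\},\\
\norm{f}_{p,r}&=\Big(\int_0^\infty p\lambda^{p-1}\mu(\ell^r(f)>\lambda)\diff\lambda\Big)^{1/p}.
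\end{align*}
These are the quasi-norms of the spaces $L^p_\mu(\ell^r)$. We compare them with
\[
\norm{f}^\circ_{p,r}=\sup\Big\{\int fg\diff\omega\colon\norm{g}_{p',r'}\le1\Big\}.
\]
The outer H\"older inequality gives $\norm{f}^\circ_{p,r}\le8\norm{f}_{p,r}$, see the Appendix. Let $D_{p,r}$ and $T_{p,r}$ be the best constants, possibly infinite, in the inequalities
\begin{equation}\label{eq:DT}
\norm{f}_{p,r}\le D_{p,r}\norm{f}^\circ_{p,r},\qquad
\norm[\Big]{\sum_{i\in\N}f_i}_{p,r}\le T_{p,r}\sum_{i\in\N}\norm{f_i}_{p,r},
\end{equation}
for $f,f_i\in L^p_\mu(\ell^r)$.

Fraccaroli \cite[Theorem 1.1]{F} proved that both constants are bounded over all finite settings, by a number depending on $p$ and $r$, when
\begin{equation}\label{eq:old}
1<p\le\infty,\ 1\le r<\infty,\qquad\text{or}\qquad p=r\in\{1,\infty\}.
\end{equation}
He showed that they are unbounded for $p=1<r$, and left open the case $1<p<r=\infty$. For one particular outer measure, on the upper half space, he obtained the whole range $1\le p,r\le\infty$ \cite[Theorem 1.2]{F}. He developed the theory further in his thesis \cite{Fth}, for iterated spaces in \cite{Fit}, and for weak spaces in \cite{Fweak}.

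Our aim is to compute $D_{p,r}$ and $T_{p,r}$ for each individual setting and each pair of exponents. Let $\cM$ be the convex set of measures $\nu\ll\omega$ such that $\nu\le\mu$ on $\Sigma$. For $1\le r\le\infty$ define
\begin{align}
\mu_*(A)&=\sup\{\nu(A)\colon\nu\in\cM\},\notag\\
\mu_r(A)&=\sup_{\pi}\ \inf\{\mu(B)\colon\pi(A\setminus B)\le2^{-r}\pi(A)\},\label{eq:mur}
\end{align}
where $\pi$ ranges over all finite measures with $\pi\ll\omega$. Thus $\mu_r(A)$ is the cost of covering all but a fraction $2^{-r}$ of the least favourable mass distribution on $A$. These outer measures increase with $r$ from $\mu_1$, which is within a factor $2$ of $\mu_*$, to
\[
\mu_\infty(A)=\inf\{\mu(B)\colon\omega(A\setminus B)=0\}.
\]
In a finite setting $\mu_\infty=\mu$.

\begin{definition}\label{def:K}
Let $1\le a,r\le\infty$. A finite chain $A_1\subseteq\dots\subseteq A_L$ is \emph{$(a,r)$-admissible} if $0<\mu_r(A_j)<\infty$ for all $j$ and $\mu_r(A_L)\le2^a\mu_r(A_1)$. The \emph{chain constant} $K(a,r)$ is the infimum of the numbers $K\ge1$ such that, for every $(a,r)$-admissible chain, there is a single $\nu\in\cM$ with
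\[
\mu_r(A_j)\le K\nu(A_j),\qquad j=1,\dots,L.
\]
\end{definition}

The chain constant involves no functions, and it depends on $\omega$ only through its null sets. Throughout the paper the constants implicit in $\lesssim$ and $\sim$ are absolute. In particular, \emph{they do not depend on the exponents}. Logarithms are in base $2$, and $\infty^0=1$.

\begin{theorem}\label{thm:main}
Let $(X,\mu,\omega)$ be a setting, let $1\le p,r\le\infty$, and put
\[
\Lambda=K(p',r)^{(\frac1p-\frac1r)_+}\in[1,\infty].
\]
\begin{enumerate}[(i)]
\item For every $f$ we have $\frac14\norm{f}_{L^r(\omega)}\le\norm{f}_{r,r}\le2\norm{f}_{L^r(\omega)}$.
\item We have $D_{p,r}\sim\Lambda$.
\item If $p<r=\infty$, assume that $\mu_\infty$ is continuous along increasing sequences of sets. Then $T_{p,r}\sim\Lambda$, and the lower bound is already attained on finite sums. Moreover, if $\Lambda<\infty$, then $\norm{f}_{p,r}\lesssim\Lambda\norm{f}^\circ_{p,r}$ for every measurable $f$.
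\end{enumerate}
\end{theorem}

In the situation of $(iii)$ there is therefore a dichotomy. Either $\Lambda<\infty$ and $L^p_\mu(\ell^r)$ is the K\"othe dual of $L^{p'}_\mu(\ell^{r'})$, or $\Lambda=\infty$ and it has no equivalent norm. The continuity assumption is automatic in finite settings, and Remark \ref{rmk:cont} shows that it cannot be removed. Property $(i)$ is a version of \cite[Theorem 1.1$(i)$]{F} with explicit constants. We claim no novelty for it, nor for the mere finiteness of $D_{p,r}$ and $T_{p,r}$ in the range \eqref{eq:old}.

The second result gives the optimal constant in Fraccaroli's theorem, and its exact rate of growth outside the range \eqref{eq:old}.

\begin{theorem}\label{thm:finite}
For $1\le p,r\le\infty$ and $n\ge2$, the suprema of $D_{p,r}$ and of $T_{p,r}$ over the finite settings with at most $n$ points are both
\[
\sim\ \min(p',\log n)^{\frac1{r'}}\,\min(r,\log n)^{\frac1p}.
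\]
Their suprema over all finite settings, or over all settings, are $\sim(p')^{1/r'}r^{1/p}$.
\end{theorem}

For fixed $1<p<\infty$ and $r=\infty$ the growth is $(\log n)^{1/p}$, so uniformity fails in the case left open in \cite{F}. For $p=1$ and fixed $1<r<\infty$ it is $(\log n)^{1/r'}$, so the example in \cite[Lemma 3.4]{F} has the largest possible order. For $p=1,r=\infty$ that example gives $\log n$, whereas the true order is $(\log n)^2$.

Qualitatively, the endpoints are governed by two conditions on the setting.
\begin{itemize}
\item[(M)] There is $C$ such that $\mu_\infty(A)\le C\mu_*(A)$ whenever $\mu_\infty(A)<\infty$.
\item[(C)] There is $C$ such that, for every finite chain $A_1\subseteq\dots\subseteq A_L$ with $\mu_\infty(A_L)<\infty$, some $\nu\in\cM$ satisfies $\mu_*(A_j)\le C\nu(A_j)$ for all $j$.
\end{itemize}

\begin{corollary}\label{cor:endpoints}
In every setting $D_{p,r}$ is finite in the range \eqref{eq:old}. In the remaining cases it is finite if and only if
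\begin{enumerate}[(i)]
\item \textup{(M)} holds, for $1<p<\infty$ and $r=\infty$;
\item \textup{(C)} holds, for $p=1$ and $1<r<\infty$;
\item both \textup{(M)} and \textup{(C)} hold, for $p=1$ and $r=\infty$.
\end{enumerate}
Neither condition implies the other.
\end{corollary}

In particular, duality for the single pair $(1,\infty)$ implies duality for all pairs. The quasi-norm $\norm{\cdot}_{1,\infty}$ is the Choquet integral with respect to $\mu_\infty$. By Choquet's theorem \cite{Ch}, see also \cite{PS}, the Choquet integral of a monotone set function $\sigma$ is subadditive exactly when $\sigma$ is \emph{strongly subadditive}, meaning that $\sigma(A\cup B)+\sigma(A\cap B)\le\sigma(A)+\sigma(B)$. It is natural to ask whether subadditivity up to a constant forces equivalence with such a set function. We recall this question from \cite{Fth}, although we have not been able to check its exact formulation there. The answer is negative.

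\begin{theorem}\label{thm:ssa}
For every $\varepsilon>0$ there is a countable setting, with $\omega$ the counting measure, in which $T_{1,\infty}\le1+\varepsilon$ and $D_{p,r},T_{p,r}<\infty$ for all $1\le p,r\le\infty$, but no monotone strongly subadditive $\sigma$ satisfies $\mu\le\sigma\le C\mu$ with $C<\infty$.
\end{theorem}

Several ingredients come from earlier work. The stopping argument and the dualizing function in Section \ref{sec:dec} are adapted from \cite{F}. The extremal problem in Lemma \ref{lem:fact} is a standard route to factorization theorems of Maurey type \cite{M}, and related weighted descriptions of preduals were obtained for Bessel capacities by Ooi and Phuc \cite{OP}. Definition \ref{def:K} is modelled on the greedy algorithm of Edmonds \cite{E}, which gives $K(\infty,\infty)=1$ for a strongly subadditive $\mu$ on a finite set. That $\mu$ can be much larger than $\mu_*$ is classical, both for submeasures \cite{HC} and for integral and fractional covers \cite{L}.

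\subsection*{Guide to the paper}
Section \ref{sec:dec} contains the decompositions. Its main point is that $\mu$ and $\mu_r$ define the same space $L^p(\ell^r)$, with absolute constants. Section \ref{sec:dual} is devoted to Theorem \ref{thm:main} and Section \ref{sec:finite} to Theorem \ref{thm:finite}. In Section \ref{sec:app} we treat sums of $N$ functions at $p=1$ and the dyadic time-frequency plane, and we prove Corollary \ref{cor:endpoints} and Theorem \ref{thm:ssa}. The Appendix collects the basic inequalities with the constants we need.

\section{Decompositions and partial covers}\label{sec:dec}

We begin with one step of the selection in \cite[Proposition 2.1]{F}, in a form valid in every setting. The restriction of a measure $\nu$ to a set $Y$ is denoted by $\nu|_Y$.

\begin{lemma}\label{lem:stop}
Let $\nu\ll\omega$ be a measure concentrated on $Y$, and let $t>0$. There is a countable family of pairwise disjoint sets $B\subseteq Y$ with $\nu(B)>t\mu(B)$ whose union $U$ satisfies
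\[
\nu|_{U^c}\le t\mu,\qquad t\mu(U)\le\nu(U).
\]
\end{lemma}
\begin{proof}
Take a maximal disjoint family of sets $B\subseteq Y$ with $\nu(B)>t\mu(B)$. Its members have positive $\omega$-measure, so it is countable. By maximality, for every $A$ we have $\nu(A\setminus U)\le t\mu((A\cap Y)\setminus U)\le t\mu(A)$. The last inequality in the statement follows from countable subadditivity.
\end{proof}

\begin{lemma}\label{lem:mur}
For $1\le r\le\infty$, the triple $(X,\mu_r,\omega)$ is a setting, $\mu_r\le\mu$, and $\mu_r$ has the same null sets as $\omega$. For $r<\infty$ we also have
\begin{enumerate}[(i)]
\item $\mu_{jr}\le j\mu_r$ for every integer $j\ge1$;
\item $\frac12\mu_*\le\mu_r\le4r\mu_*$, and $\mu_1\le2\mu_*$;
\item $\mu_r(A)\le2\sup_i\mu_r(A_i)$ whenever $A_i\uparrow A$.
\end{enumerate}
\end{lemma}
\begin{proof}
The choice $B=A$ gives $\mu_r\le\mu$. Monotonicity follows by restricting $\pi$ to the smaller set. For countable subadditivity we may assume the sets disjoint, and we take the union of almost optimal sets $B$ for each of them. Clearly $\omega(A)=0$ implies $\mu_r(A)=0$. Suppose that $\mu_r(A)=0<\omega(A)$, and let $\pi\ll\omega$ be a probability measure on $A$. There are sets $B_i$ with $\mu(B_i)\le2^{-i}$ and $\pi(B_i)\ge1/2$. Then $\limsup B_i$ is $\mu$-null and has $\pi$-measure at least $1/2$, a contradiction.

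For $(i)$, apply \eqref{eq:mur} $j$ times, each time to the part of $\pi$ not yet covered.

In the definition of $\mu_*$ it suffices to use finite $\nu\in\cM$. For such $\nu$, the inequality $\nu(A\setminus B)\le2^{-r}\nu(A)$ implies $\mu(B)\ge\nu(A)/2$. Hence $\mu_r\ge\mu_*/2$. Next let $\mu_*(A)<m<\infty$ and let $\pi\ll\omega$ be a probability measure on $A$. Lemma \ref{lem:stop} with $t=1/(2m)$ gives $U$ with $\mu(U)\le2m$ and $2m\pi|_{U^c}\in\cM$, so that $\pi(A\setminus U)\le1/2$. Thus $\mu_1\le2\mu_*$, and $\mu_r\le\lceil r\rceil\mu_1\le4r\mu_*$.

For $(iii)$, given $\pi$, choose $i$ with $\pi(A\setminus A_i)\le(2^{-r}-4^{-r})\pi(A)$. The infimum in \eqref{eq:mur} is then at most $\mu_{2r}(A_i)\le2\mu_r(A_i)$.
\end{proof}

Replacing $\mu$ by $\mu_\infty$ changes neither $\cM$, nor the $\mu_r$, nor any of the quasi-norms. \emph{From now on we assume $\mu=\mu_\infty$.} If $\rho$ is one of the $\mu_r$ and $1\le s<\infty$, we write
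\[
\norm{h}_{L^s(\rho)}=\Big(\int_0^\infty s\lambda^{s-1}\rho(\{h>\lambda\})\diff\lambda\Big)^{1/s},
\]
and $L^\infty(\rho)=L^\infty(\omega)$. This is the quasi-norm of $L^s_\rho(\ell^\infty)$.

\begin{proposition}\label{prop:mult}
For $1\le q\le\infty$ and every function $F$,
\[
\norm{F}_{q',1}\le2\sup\Big\{\int FH\diff\omega\colon\norm{H}_{L^q(\mu)}\le1\Big\}.
\]
\end{proposition}
\begin{proof}
Call the supremum $M$ and assume it finite. For $q=1$ it is enough to test on multiples of indicator functions. Let $q>1$, put $\nu=F\omega$, and fix $k_0\in\Z$. For $k=k_0,k_0-1,\dots$ apply Lemma \ref{lem:stop} with $t=2^k$ to the restriction of $\nu$ to the complement of all sets selected so far, and call the resulting family $\mathcal B_k$. All the selected sets are disjoint, $\nu(B)>2^k\mu(B)$ for $B\in\mathcal B_k$, and
\begin{equation}\label{eq:levels}
\mu(\ell^1(F)>2^l)\le\sum_{l\le k\le k_0}\sum_{B\in\mathcal B_k}\mu(B),\qquad l\le k_0.
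\end{equation}
For a finite collection of pairs $(k,B)$ with $B\in\mathcal B_k$, put
\[
S=\sum2^{kq'}\mu(B)<\infty,\qquad H=\sum2^{k(q'-1)}1_B.
\]
Disjointness and subadditivity give $\norm{H}_{L^q(\mu)}\le S^{1/q}$. Hence $S\le\int H\diff\nu\le MS^{1/q}$, and $S\le M^{q'}$. This bound passes to the sum over all pairs. By \eqref{eq:levels},
\[
\int_0^{2^{k_0+1}}q'\lambda^{q'-1}\mu(\ell^1(F)>\lambda)\diff\lambda\le\sum_{k\le k_0}\sum_{B\in\mathcal B_k}2^{(k+1)q'}\mu(B)\le(2M)^{q'}.
\]
Let $k_0\to\infty$.
\end{proof}

The next result explains the appearance of $\mu_r$ in Theorem \ref{thm:main}.

\begin{proposition}\label{prop:change}
For $1\le p,r<\infty$ and every $f$, we have $\norm{f}_{p,r}\le96\norm{f}_{L^p_{\mu_r}(\ell^r)}$ and $\norm{f}_{L^p_{\mu_r}(\ell^r)}\le2\norm{f}_{p,r}$. Consequently, for $1\le p<r\le\infty$ and $\frac1s=\frac1p-\frac1r$,
\begin{equation}\label{eq:improved}
\norm{uh}_{p,r}\lesssim\norm{u}_{L^r(\omega)}\norm{h}_{L^s(\mu_r)}.
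\end{equation}
\end{proposition}
\begin{proof}
The second inequality holds because $\mu_r\le\mu$ and every $\nu\in\cM$ satisfies $\nu\le2\mu_r$. For the first, let $\norm{f}_{L^p_{\mu_r}(\ell^r)}<1$ and $\nu=f^r\omega$. By \eqref{eq:discrete} there are sets $A_k$ and numbers $m_k>\mu_r(A_k)$, $k\in\Z$, with
\[
\nu|_{A_k^c}\le2^{kr}\mu_r,\qquad\sum_k2^{kp}m_k\le2.
\]
Put $Z_k=A_k\setminus A_{k+1}$, so that $\nu(Z_k)\le2^{(k+1)r}m_k$.

Fix $l\in\Z$ and let $k=l+j$ with $j\ge0$. By Lemma \ref{lem:mur}$(i)$ there is $B_k$ with
\[
\mu(B_k)\le(2j+1)m_k,\qquad\nu(Z_k\setminus B_k)\le2^{-(2j+1)r}\nu(Z_k)\le2^{(l-j)r}m_k.
\]
Lemma \ref{lem:stop} with $t=2^{(l-j)r}$ then gives $U_k$ with
\[
\mu(U_k)\le m_k,\qquad\nu|_{Z_k\setminus(B_k\cup U_k)}\le2^{(l-j)r}\mu.
\]
Let $B=\bigcup_{k\ge l}(B_k\cup U_k)$. The set $\bigcap_{k\ge l}A_k$ is null, and its complement is covered by $A_l^c$ and the $Z_k$ with $k\ge l$. Therefore
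\[
\nu|_{B^c}\le2^{lr}\Big(1+\sum_{j\ge0}2^{-jr}\Big)\mu\le3\cdot2^{lr}\mu,
\]
and so $\mu(\ell^r(f)>3\cdot2^l)\le\sum_{j\ge0}(2j+2)m_{l+j}$. By \eqref{eq:discrete} for $f/3$,
\[
\norm{f}_{p,r}^p\le6^p\sum_{j\ge0}(2j+2)2^{-jp}\sum_k2^{kp}m_k\le16\cdot6^p.
\]

For \eqref{eq:improved}, note that Proposition \ref{prop:mult} with $q=\infty$ and the scaling identity \eqref{eq:scaling} give, in every setting,
\begin{equation}\label{eq:collapse}
\norm{u}_{r,r}\le2\norm{u}_{L^r(\omega)},\qquad1\le r\le\infty,
\end{equation}
the case $r=\infty$ being trivial. Now apply \eqref{eq:holder} and \eqref{eq:collapse} in the setting $(X,\mu_r,\omega)$. For $r=\infty$ this is the original setting, and for $r<\infty$ we return to it by the first inequality.
\end{proof}

\section{Duality and equivalence with norms}\label{sec:dual}

In this section we prove Theorem \ref{thm:main}. We first dispose of the case $p\ge r$, in which $\Lambda=1$. For $p<r$ we then prove, in this order, the upper bounds, the lower bound for $D_{p,r}$, and the lower bound for $T_{p,r}$.

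By Lemma \ref{lem:mur}, every set of positive $\omega$-measure carries a nonzero element of $\cM$. Taking such a set of finite outer measure, we see that no $L^p_\mu(\ell^r)$ is trivial. Hence, using \eqref{eq:pairing},
\begin{equation}\label{eq:trivial}
D_{p,r}\ge1/8,\qquad T_{p,r}\ge1.
\end{equation}
Moreover, $\norm{\cdot}_{p,r}^\circ$ is countably subadditive. Thus
\begin{equation}\label{eq:DtoT}
\norm{f}_{p,r}\le C\norm{f}_{p,r}^\circ\ \text{ for all measurable }f\quad\Longrightarrow\quad T_{p,r}\le8C.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}, property $(i)$ and the case $p\ge r$]
Property $(i)$ consists of \eqref{eq:collapse} and \eqref{eq:RN}. By \eqref{eq:trivial} and \eqref{eq:DtoT}, it remains to show that
\begin{equation}\label{eq:easy}
\norm{f}_{p,r}\le8\norm{f}^\circ_{p,r}\qquad\text{for all measurable $f$, if $p\ge r$.}
\end{equation}
For $p=r=\infty$ this follows from $(i)$. For $r<\infty$ let $\frac1s=\frac1r-\frac1p$. Proposition \ref{prop:mult} with $F=f^r$ and $q'=p/r$, together with \eqref{eq:scaling}, gives
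\[
\norm{f}_{p,r}\le2\sup_h\norm{fh}_{L^r(\omega)}=2\sup_{h,u}\int fhu\diff\omega,
\]
where $\norm{h}_{L^s(\mu)}\le1$ and $\norm{u}_{L^{r'}(\omega)}\le1$. Since $\frac1{p'}=\frac1s+\frac1{r'}$, we have $\norm{hu}_{p',r'}\le4$ by \eqref{eq:holder} and \eqref{eq:collapse}.
\end{proof}

For the rest of the section let $1\le p<r\le\infty$, and define
\[
\frac1s=\frac1p-\frac1r=\frac1{r'}-\frac1{p'},\qquad q=\frac{s}{r'}\in[1,\infty),\qquad\text{so that}\quad q'=\frac{p'}{r'}.
\]
Let $\cG$ be the convex set of functions $G$ such that $\int GV\diff\omega\le\norm{V}_{L^q(\mu)}$ for all $V$. Its elements are finite almost everywhere. By Proposition \ref{prop:mult},
\begin{equation}\label{eq:G}
\norm{G^{1/r'}}_{p',r'}=\norm{G}_{q',1}^{1/r'}\le2,\qquad G\in\cG.
\end{equation}
If $\nu\in\cM$ and $\nu(X)\le1$, then $\int V\diff\nu\le\norm{V}_{L^q(\nu)}\le\norm{V}_{L^q(\mu)}$. Hence every set of positive measure supports a nonzero element of $\cG$.

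The following lemma is where the chain constant produces dualizing functions.

\begin{lemma}\label{lem:chain}
Let $K(p',r)<K<\infty$. Then
\[
\norm{H}_{L^q(\mu_r)}\le16K^{1/q}\sup_{G\in\cG}\int GH\diff\omega
\]
for every $H\in L^q(\mu_r)$. If $r<\infty$, or if $\mu$ is continuous along increasing sequences, this holds for every measurable $H$.
\end{lemma}
\begin{proof}
We prove the inequality with $8$ in place of $16$ for
\begin{equation}\label{eq:simple}
H=\sum_{j=1}^Lc_j1_{A_j},\qquad c_j>0,\quad A_1\subseteq\dots\subseteq A_L,\quad0<m_j:=\mu_r(A_j)<\infty.
\end{equation}
This suffices. If $H\in L^q(\mu_r)$, the functions $H_i=2^{-i}\sum_{j=1}^{4^i}1_{\{H>j2^{-i}\}}\le H$ have this form up to null sets. Their quasi-norms tend to that of $H$, since $\{H_i>\lambda\}\supseteq\{H>\lambda+2^{-i}\}$ for $\lambda<2^i$. For a general $H$, take simple functions $H_i\uparrow H$ with supports of finite outer measure. Lemma \ref{lem:mur}$(iii)$, or the continuity assumption, gives $\norm{H}_{L^q(\mu_r)}\le2\sup_i\norm{H_i}_{L^q(\mu_r)}$.

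\textbf{Case I: $q=1$.} Here $p'=\infty$, so the whole chain in \eqref{eq:simple} is admissible. The corresponding $\nu\in\cM$ has its density in $\cG$, and $\norm{H}_{L^1(\mu_r)}=\sum c_jm_j\le K\int H\diff\nu$.

\textbf{Case II: $q>1$.} Put $R=2^{q'}\le2^{p'}$ and, for $b\in\Z$,
\[
\tau_b=\frac{R^b}{2K},\qquad\alpha_b=\sum_{j\colon m_j>R^{b-1}}c_j\min(m_j,R^b).
\]
The function $\phi=\sum c_j1_{(0,m_j)}$ satisfies $\norm{\phi}_{L^q(0,\infty)}=\norm{H}_{L^q(\mu_r)}$, and
\[
\norm{\phi}_{L^q(R^{b-1},R^b)}\le\sum_{j\colon m_j>R^{b-1}}c_j\min(m_j,R^b)^{1/q}\le2^{1-b}\alpha_b.
\]
Therefore
\begin{equation}\label{eq:blocks}
\norm{H}_{L^q(\mu_r)}\le2\norm{(2^{-b}\alpha_b)_b}_{\ell^q(\Z)}.
\end{equation}

Fix $b$. The sets $A_j$ with $R^{b-1}<m_j\le R^b$ form a $(p',r)$-admissible chain. So does, by itself, the first $A_j$ with $m_j>R^b$. Average the two measures given by Definition \ref{def:K}, using $0$ for a chain that is empty. We obtain $\widetilde\nu_b\in\cM$ with
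\[
2K\widetilde\nu_b(A_j)\ge\min(m_j,R^b)\qquad\text{whenever }m_j>R^{b-1}.
\]
Multiply $\widetilde\nu_b$ by $0$ outside $A_L$, and by suitable constants in $[0,1]$ on $A_1$ and on each $A_j\setminus A_{j-1}$, to get $\nu_b\in\cM$ with $\nu_b(A_j)=\min(\widetilde\nu_b(A_j),\tau_b)$ for all $j$. Then
\begin{equation}\label{eq:nub}
\nu_b(X)\le\tau_b,\qquad\int H\diff\nu_b\ge\frac{\alpha_b}{2K}.
\end{equation}

Let $(e_b)$ be a nonnegative, finitely supported sequence with $\norm{e}_{\ell^{q'}}\le1$, and define $G$ by
\[
G\omega=\tfrac12(2K)^{1/q'}\sum_be_b2^{-b}\nu_b.
\]
We claim that $G\in\cG$. Given $V\in L^q(\mu)$, let $\psi(t)=\inf\{\lambda>0\colon\mu(\{V>\lambda\})\le t\}$. The set $\{\psi>\lambda\}$ has length $\mu(\{V>\lambda\})$ for all but countably many $\lambda$. Hence the numbers $y_d=\norm{\psi}_{L^q(\tau_{d-1},\tau_d)}$ satisfy $\norm{y}_{\ell^q}=\norm{V}_{L^q(\mu)}$. By \eqref{eq:nub} and H\"older's inequality,
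\[
\int V\diff\nu_b\le\int_0^\infty\min(\tau_b,\mu(\{V>\lambda\}))\diff\lambda=\int_0^{\tau_b}\psi\diff t\le(2K)^{-1/q'}\sum_{d\le b}2^dy_d.
\]
Thus $\int GV\diff\omega\le\frac12\sum_{d\le b}2^{d-b}e_by_d\le\norm{e}_{\ell^{q'}}\norm{y}_{\ell^q}$, which proves the claim.

On the other hand, \eqref{eq:nub} gives $\int GH\diff\omega\ge\frac12(2K)^{-1/q}\sum_be_b2^{-b}\alpha_b$. We take the supremum over $e$ and use \eqref{eq:blocks}.
\end{proof}

For finite $r$ we reach Lemma \ref{lem:chain} through a factorization.

\begin{lemma}\label{lem:fact}
Let $r<\infty$, and suppose that $M=\sup_{G\in\cG}\int fG^{1/r'}\diff\omega$ is finite. Then $f=uH^{1/r'}$ almost everywhere, where
\[
\int u^r\diff\omega=M,\qquad\sup_{G\in\cG}\int GH\diff\omega\le M.
\]
\end{lemma}
\begin{proof}
Since every set of positive measure supports a nonzero element of $\cG$, the function $f$ is finite almost everywhere. We first show that $M$ is attained. As $1<r'<\infty$, the function
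\[
\Phi(x,y)=\Big(\frac{x^{r'}+y^{r'}}2\Big)^{1/r'}-\frac{x+y}2,\qquad x,y\ge0,
\]
is continuous, homogeneous of degree one, and positive for $x\ne y$. Hence for every $\varepsilon>0$ there is $C_\varepsilon$ with $\abs{x-y}\le\varepsilon(x+y)+C_\varepsilon\Phi(x,y)$. Let $G_i$ be a maximizing sequence and $z_i=fG_i^{1/r'}$. Convexity of $\cG$ gives $\int\Phi(z_i,z_j)\diff\omega\to0$ as $i,j\to\infty$, so $z_i$ converges in $L^1(\omega)$. Along a subsequence it converges almost everywhere. The lower limit $G_0$ of the corresponding $G_i$ lies in $\cG$ by Fatou's lemma, and it attains $M$.

For $G\in\cG$ and $t>0$ we have $(G_0+tG)/(1+t)\in\cG$. Thus
\[
\int f\,\frac{(G_0+tG)^{1/r'}-G_0^{1/r'}}{t}\diff\omega\le M\,\frac{(1+t)^{1/r'}-1}{t}\le\frac M{r'}.
\]
Letting $t\to0$, Fatou's lemma gives $\int_{\{fG>0\}}fG_0^{-1/r}G\diff\omega\le M$. In particular, $G_0>0$ almost everywhere on $\{f>0\}$. On that set put $H=fG_0^{-1/r}$ and $u=(fG_0^{1/r'})^{1/r}$, and let both functions vanish elsewhere.
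\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, upper bounds for $p<r$]
Let $K(p',r)<K<\infty$, and let $\norm{f}^\circ_{p,r}<\infty$. By \eqref{eq:G},
\[
M:=\sup_{G\in\cG}\int fG^{1/r'}\diff\omega\le2\norm{f}^\circ_{p,r}.
\]
If $r=\infty$, then $q=s=p$, and Lemma \ref{lem:chain} with $H=f$ gives $\norm{f}_{p,\infty}\le16K^{1/s}M$. This holds for $f\in L^p_\mu(\ell^\infty)$, and for all $f$ under the continuity assumption. If $r<\infty$, then Lemma \ref{lem:fact}, \eqref{eq:improved} and Lemma \ref{lem:chain} give
\[
\norm{f}_{p,r}\lesssim\norm{u}_{L^r(\omega)}\norm{H}_{L^q(\mu_r)}^{1/r'}\le M^{1/r}(16K^{1/q}M)^{1/r'}\le16K^{1/s}M.
\]
Let $K$ decrease to $K(p',r)$. The bound for $T_{p,r}$ follows from \eqref{eq:DtoT}.
\end{proof}

For the lower bounds we convert a chain that violates Definition \ref{def:K} into a function.

\begin{lemma}\label{lem:test}
Let $1\le\kappa<K(p',r)$. There is $f\in L^r(\omega)$, supported in a set $A$ with $\mu_r(A)<\infty$, such that
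\[
\norm{f}_{p,r}\ge\frac1{48},\qquad\norm{f}^\circ_{p,r}\le64\kappa^{-1/s}.
\]
\end{lemma}
\begin{proof}
Take a $(p',r)$-admissible chain on which no $\nu\in\cM$ satisfies $\mu_r\le\kappa\nu$, and let $m$ be the value of $\mu_r$ on its first member. For each $i\ge0$ keep only the first member, if any, whose value lies in $[2^im,2^{i+1}m)$. Call the remaining sets $A_1\subseteq\dots\subseteq A_L$, and put $m_j=\mu_r(A_j)$. Then
\[
L\le p'+1,\qquad m\le m_j\le2^{p'}m,
\]
and any sum of distinct $m_j$ is at most three times its largest term.

No $\nu\in\cM$ satisfies $\nu(A_j)\ge2m_j/\kappa$ for all $j$. In other words, the convex set $\{(\nu(A_j)/m_j)_j\colon\nu\in\cM\}\subseteq[0,2]^L$ is disjoint from $[2/\kappa,\infty)^L$. A separating hyperplane gives $w_j\ge0$ with $\sum w_j=1$ and
\begin{equation}\label{eq:sep}
\sum_jw_j\frac{\nu(A_j)}{m_j}\le\frac2\kappa,\qquad\nu\in\cM.
\end{equation}
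Let $J=\{j\colon w_j\ge1/(2L)\}$. Since $(2L)^{1/p'}\le4$, we have
\begin{equation}\label{eq:w}
\sum_{j\in J}w_j\ge\frac12,\qquad w_j^{1/p}\le4w_j\quad\text{for }j\in J.
\end{equation}

Next we choose functions $v_j$ supported in $A_j$ with
\begin{equation}\label{eq:v}
\norm{v_j}_{L^r(\omega)}=m_j^{1/r},\qquad\mu(\ell^r(v_j)>1/4)\ge m_j/2.
\end{equation}
For $r=\infty$ take $v_j=1_{A_j}$. For $r<\infty$, by \eqref{eq:mur} there is a probability measure $\pi_j\ll\omega$ on $A_j$ such that $\pi_j(B^c)\le2^{-r}$ implies $\mu(B)\ge m_j/2$. Define $v_j$ by $v_j^r\omega=m_j\pi_j$. If $\norm{v_j1_{B^c}}_{\infty,r}\le1/4$, then $4^rm_j\pi_j|_{B^c}\in\cM$, so $4^rm_j\pi_j(B^c)\le\mu_*(A_j)\le2m_j$. Hence $\pi_j(B^c)\le2^{-r}$, and \eqref{eq:v} follows.

Put $\lambda_j=(w_j/m_j)^{1/p}$ and $f=\sum_{j\in J}\lambda_jv_j$. By \eqref{eq:v} and the lacunarity of the $m_j$,
\[
\mu(\ell^r(f)>\lambda)\ge\frac16\sum_{j\in J\colon\lambda\le\lambda_j/4}m_j.
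\]
Integrating and using \eqref{eq:w}, we get $\norm{f}_{p,r}^p\ge4^{-p}/12$, which gives the first claim.

Now let $\norm{g}_{p',r'}\le1$ and $\delta=m/\kappa$. There is a set $B$ with
\[
\mu(B)\le\delta,\qquad\norm{g1_{B^c}}_{\infty,r'}\le2\delta^{-1/p'}.
\]
Indeed, for $p'=\infty$ take $B=\emptyset$, and otherwise use $\mu(\ell^{r'}(g)>\lambda)\le\lambda^{-p'}$. Thus $g^{r'}1_{B^c}\omega=(2\delta^{-1/p'})^{r'}\nu$ for some $\nu\in\cM$. Moreover, by \eqref{eq:RN} and \eqref{eq:holder},
\[
\norm{g1_B}_{L^{r'}(\omega)}\le8\norm{g}_{p',r'}\norm{1_B}_{s,\infty}\le8\delta^{1/s}.
\]
We conclude that
\begin{align*}
\int fg\diff\omega&\le\sum_{j\in J}w_j^{1/p}m_j^{-1/s}\big(8\delta^{1/s}+2\delta^{-1/p'}\nu(A_j)^{1/r'}\big)\\
&\le4\sum_{j\in J}w_j\Big(8\kappa^{-1/s}+4\kappa^{1/p'}\Big(\frac{\nu(A_j)}{m_j}\Big)^{1/r'}\Big)\\
&\le32\kappa^{-1/s}+16\kappa^{1/p'}(2/\kappa)^{1/r'}\le64\kappa^{-1/s}.
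\end{align*}
The first line is H\"older's inequality with \eqref{eq:v}. The second uses \eqref{eq:w} and $m\le m_j\le2^{p'}m$, and the third uses Jensen's inequality with \eqref{eq:sep}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, lower bounds for $p<r$]
If $K(p',r)=1$, use \eqref{eq:trivial}. Otherwise let $\kappa,f,A$ be as in Lemma \ref{lem:test}. By \eqref{eq:improved} we have $f\in L^p_\mu(\ell^r)$, so $D_{p,r}\gtrsim\kappa^{1/s}$. Letting $\kappa$ increase to $K(p',r)$ completes $(ii)$.

For $(iii)$, let $T<\infty$ be a constant for which the triangle inequality in \eqref{eq:DT} holds for finite sums. It suffices to prove that $\norm{f}_{p,r}\le16T\norm{f}_{p,r}^\circ$ for this $f$. We use the separation argument familiar from the Lorentz--Luxemburg theorem. Choose $\eta>0$ with $\int(1+f^2)\eta\diff\omega<\infty$. In the real Hilbert space $L^2(\eta\omega)$, let $\mathcal C$ be the closed convex hull of the functions $\varphi$ with $\norm{\abs{\varphi}}_{p,r}\le1$.

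Let $\tau>8\norm{f}_{p,r}^\circ$. We claim that $f/\tau\in\mathcal C$. Otherwise there is $g_0\in L^2(\eta\omega)$ with
\[
\sup_{\varphi\in\mathcal C}\int\varphi g_0\eta\diff\omega\le1<\frac1\tau\int fg_0\eta\diff\omega.
\]
Choosing signs, truncating, and using monotone convergence, we see that $g=\abs{g_0}\eta$ satisfies $\norm{g}^\circ_{p',r'}\le1$. Since $p'>r'$, \eqref{eq:easy} gives $\norm{g}_{p',r'}\le8$. Then $\tau<\int fg\diff\omega\le8\norm{f}^\circ_{p,r}$, a contradiction.

It follows that there are functions $f_i\ge0$ with $\norm{f_i}_{p,r}\le\tau T$ and $f_i\to f$ almost everywhere. If $r=\infty$, the continuity assumption gives $\mu(\{f>\lambda\})\le\liminf_i\mu(\{f_i>\lambda\})$, so $\norm{f}_{p,\infty}\le\tau T$ by Fatou's lemma. If $r<\infty$, then \eqref{eq:quasi} and \eqref{eq:improved} give, with $C$ absolute,
\[
\norm{f}_{p,r}\le2\tau T+C\norm{(f-f_i)_+}_{L^r(\omega)}\,\mu_r(A)^{1/s},
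\]
and the last term tends to $0$ by dominated convergence. In both cases we finish by letting $\tau$ decrease to $8\norm{f}^\circ_{p,r}$.
\end{proof}

\begin{remark}\label{rmk:cont}
Let $X=\N$ with the counting measure, and let $\mu$ equal $1$ on nonempty finite sets and $M>1$ on infinite sets. Then $\norm{f}_{1,\infty}=\sup f+(M-1)\limsup f$, so $T_{1,\infty}=1$. However, $\mu_*(X)=1$, so $K(\infty,\infty)\ge M$. Thus property $(iii)$ fails without the continuity assumption.
\end{remark}

\section{Optimal constants in the finite setting}\label{sec:finite}

By Theorem \ref{thm:main}, we only need to find how large the chain constant can be. We first bound it, and then construct settings that attain the bound for all $a$ and $r$ at once.

\begin{lemma}\label{lem:Kupper}
Let $1\le a,r\le\infty$. In any setting with $\mu_r\le\Gamma\mu_*$, where $1\le\Gamma<\infty$, we have $K(a,r)\le4(a+1)\Gamma$. In a finite setting with at most $n$ points, $n\ge2$,
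\[
K(a,r)\lesssim\min(a,\log n)\min(r,\log n).
\]
\end{lemma}
\begin{proof}
Thin out an admissible chain as in the proof of Lemma \ref{lem:test}, leaving at most $a+1$ sets $A_j$. Choose $\nu_j\in\cM$ with $\nu_j(A_j)\ge\mu_*(A_j)/2$. Their average $\nu$ satisfies $\mu_r\le4(a+1)\Gamma\nu$ on the original chain.

Now let the setting be finite, and let $\pi$ be the measure with $\pi(\{x\})=\mu(\{x\})$. Each restriction of $\pi$ to a point belongs to $\cM$, so $\pi(A)\le n\mu_*(A)$. By Lemma \ref{lem:mur}$(ii)$ with exponent $\log n$, there is $B$ with $\mu(B)\le4\mu_*(A)\log n$ and
\[
\mu(A\setminus B)\le\pi(A\setminus B)\le\pi(A)/n\le\mu_*(A).
\]
Hence $\mu\le5(\log n)\mu_*$, a form of the classical bound in \cite{L}. So we can take $\Gamma=5\min(r,\log n)$.

It remains to prove that $K(a,r)\lesssim\Gamma\log n$. This time thin out the chain according to $\mu_*$, so that the numbers $t_j=\mu_*(A_j)$ lie in distinct intervals $[2^i,2^{i+1})$. Choose a measure in $\cM$ of mass $t_j$ on $A_j$, and delete its atoms of mass less than $t_j/(2n)$. The resulting $\nu_j$ has mass between $t_j/2$ and $t_j$, and $\nu_j(E)>0$ implies $t_j\le2n\mu(E)$. Therefore, for every $E$,
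\[
\sum_j\nu_j(E)\le\sum_{j\colon t_j\le\mu(E)}t_j+\sum_{j\colon\mu(E)<t_j\le2n\mu(E)}\mu(E)\le(6+\log n)\mu(E).
\]
Thus $\nu=(6+\log n)^{-1}\sum_j\nu_j$ belongs to $\cM$, and $\mu_r\le4\Gamma(6+\log n)\nu$ on the original chain.
\end{proof}

The example below is the product of the dyadic tree in \cite[Lemma 3.4]{F} with a standard example for the gap between integral and fractional covers, see \cite[Chapter 13]{V}. The point is that the two losses multiply.

\begin{lemma}\label{lem:Klower}
For every integer $m\ge1$ there is a finite setting with at most $2^{2m+1}$ points in which $K(a,r)\gtrsim\min(a,m)\min(r,m)$ for all $1\le a,r\le\infty$.
\end{lemma}
\begin{proof}
Let $W_m=\F_2^m\setminus\{0\}$. For $0\le k\le m$, let $Y_k$ be the set of pairs $(J,v)$, where $J\subseteq[0,1)$ is a dyadic interval of length $2^{-k}$ and $v\in W_m$. Put $A_k=Y_0\cup\dots\cup Y_k$ and $X=A_m$, with the counting measure. For a dyadic $I\subseteq[0,1)$ of length $2^{-m}$ and $\xi\in\F_2^m$, let
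\[
E(I,\xi)=\{(J,v)\in X\colon J\supseteq I,\ \xi\cdot v=1\}.
\]
Let $\mu(A)$ be the least number of these sets needed to cover $A$.

A point of $Y_k$ belongs to $E(I,\xi)$ for a fraction $2^{-k-1}$ of the pairs $(I,\xi)$. Averaging the inequalities $\nu(E(I,\xi))\le1$, we get $\sum_k2^{-k-1}\nu(Y_k)\le1$ for every $\nu\in\cM$. Hence
\begin{equation}\label{eq:average}
\mu_*(A_k)\le2^{k+1},\qquad\sum_{k=0}^m2^{-k}\nu(A_k)\le4\quad\text{for }\nu\in\cM.
\end{equation}

Put $x=\min(r,m)\ge1$. We claim that
\begin{equation}\label{eq:size}
\tfrac13x2^k\le\mu_r(A_k)\le8x2^k.
\end{equation}
Choosing one $I$ in each $J$ of length $2^{-k}$, and letting $\xi$ run through a basis, gives $\mu(A_k)\le m2^k$. With \eqref{eq:average} and Lemma \ref{lem:mur}$(ii)$ this proves the upper bound.

For the lower bound we use the counting measure on $Y_k$ in \eqref{eq:mur}. Suppose that $2^kt$ of the sets $E(I,\xi)$ cover all but a fraction at most $2^{-r}$ of $Y_k$. For $J$ of length $2^{-k}$, let $t_J$ be the number of them with $I\subseteq J$, so that the average of the $t_J$ is $t$. A system of $t_J$ homogeneous linear equations has at least $2^{m-t_J}-1$ solutions in $W_m$, so at least this many points of $\{J\}\times W_m$ are uncovered. Jensen's inequality gives $2^{m-t}-1\le2^{-r}(2^m-1)$. Consequently
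\[
2^{-t}\le1-(1-2^{-m})(1-2^{-r})\le2\cdot2^{-x}-4^{-x}\le(3/4)^x,
\]
where the last step is the convexity of $y\mapsto y^x$. Thus $t\ge x/3$, proving \eqref{eq:size}.

Let $L=\max(1,\min(m,\lfloor a\rfloor-4))\ge\min(a,m)/6$. By \eqref{eq:size}, the chain $A_0,\dots,A_{L-1}$ is $(a,r)$-admissible. If $\nu\in\cM$ and $\mu_r\le K\nu$ on this chain, then \eqref{eq:average} and \eqref{eq:size} give $Lx/3\le4K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Put $y=\min(p',\log n)$ and $z=\min(r,\log n)$. The supremum of $K(p',r)$ over the finite settings with at most $n$ points is $\sim yz$. The upper bound is Lemma \ref{lem:Kupper}. The lower bound is trivial for $n<8$, and otherwise it is Lemma \ref{lem:Klower} with $m=\lfloor(\log n-1)/2\rfloor$. By Theorem \ref{thm:main}, both suprema in the statement are $\sim(yz)^{(1/p-1/r)_+}$.

Now $y^{1/p'}$ and $z^{1/r}$ lie in $[1,2]$. If $p<r$, then
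\[
(yz)^{\frac1p-\frac1r}=y^{\frac1{r'}-\frac1{p'}}z^{\frac1p-\frac1r}\sim y^{\frac1{r'}}z^{\frac1p}.
\]
If $p\ge r$, then $1\le y^{1/r'}z^{1/p}\le y^{1/p'}z^{1/r}\le4$. This proves the first assertion.

Letting $n\to\infty$ gives the second assertion for finite settings. In an arbitrary setting, the upper bound is already known for $p\ge r$, and it is vacuous for $1=p<r$ or $p<r=\infty$. For $1<p<r<\infty$ it follows as above from $K(p',r)\le16(p'+1)r$, which holds by Lemmas \ref{lem:mur} and \ref{lem:Kupper}.
\end{proof}

\section{Applications}\label{sec:app}

We first use the sharp dependence on the exponents to obtain a substitute for the triangle inequality at $p=1$, valid in every setting.

\begin{proposition}
In every setting, for $1\le r<\infty$ and $N\ge4$,
\[
\norm[\Big]{\sum_{i=1}^Nf_i}_{1,r}\lesssim r(\log N)^{1/r'}\sum_{i=1}^N\norm{f_i}_{1,r}.
\]
\end{proposition}
The power of $\log N$ cannot be lowered: the proof of \cite[Lemma 3.4]{F} exhibits $N=2^m$ functions for which the quasi-norm of the sum is at least $\frac12(m+1)^{1/r'}$ times the sum of the quasi-norms.
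\begin{proof}
Let $l=\log N\ge2$ and $\alpha=1-1/l$. The exponent conjugate to $1/\alpha$ is $l$, so Theorem \ref{thm:finite} gives
\[
T:=T_{1/\alpha,r/\alpha}\lesssim l^{1-\alpha/r}(r/\alpha)^\alpha\lesssim l^{1/r'}r^\alpha.
\]
By \eqref{eq:scaling}, the inequality $(\sum f_i)^\alpha\le\sum f_i^\alpha$, and H\"older's inequality,
\[
\norm[\Big]{\sum_if_i}_{1,r}^\alpha\le T\sum_i\norm{f_i}_{1,r}^\alpha\le TN^{1-\alpha}\Big(\sum_i\norm{f_i}_{1,r}\Big)^\alpha.
\]
Finally, $N^{1-\alpha}=2$ and $1/\alpha\le1+2/l$, so $(2T)^{1/\alpha}\lesssim rl^{1/r'}$.
\end{proof}

Next we compute the constants in the dyadic model of time-frequency analysis. A \emph{tile} is a product $I\times J$ of dyadic intervals in $\R$ with $\abs I\abs J=1$. We write $I'\times J'\le I\times J$ if $I'\subseteq I$ and $J'\supseteq J$. The \emph{tree} with top $I\times J$ consists of all tiles below it, and its cost is $\abs I$. Let $X$ be the set of tiles, let $\omega(\{I\times J\})=\abs I$, and let $\mu(A)$ be the infimum of the total cost of a cover of $A$ by trees.

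\begin{proposition}\label{prop:tiles}
In this setting $\mu=\mu_*$ and $K(a,r)\sim a$ for all $1\le a,r\le\infty$. Hence $D_{p,r}\sim T_{p,r}\sim(p')^{1/r'}$ for all $1\le p,r\le\infty$.
\end{proposition}
\begin{proof}
Incomparable tiles in one tree have disjoint intervals $I$. Hence $\omega|_Z\in\cM$ for every set $Z$ of pairwise incomparable tiles. If the lengths $\abs I$ are unbounded on $A$, this gives $\mu_*(A)=\infty$. Otherwise $A$ is covered by the trees whose tops form the set $Z$ of its maximal tiles, and $\mu(A)\le\omega(Z)\le\mu_*(A)$. Thus $\mu=\mu_*$. In particular, $\mu$ is continuous along increasing sequences, and $K(a,r)\le4(a+1)$ by Lemma \ref{lem:Kupper}.

Let $1\le m\le a$ be an integer. For $0\le k\le m$, let $Y_k$ be the set of tiles in $[0,1)\times[0,2^m)$ with $\abs I=2^{k-m}$, and let $A_k=Y_0\cup\dots\cup Y_k$. Then $\mu(A_k)=\omega(Y_k)=2^k$. Hence $2^{k-1}\le\mu_r(A_k)\le2^k$, and the chain $A_0,\dots,A_{m-1}$ is $(a,r)$-admissible. The trees with top in $Y_m$ have cost $1$, and each tile of $Y_k$ belongs to a fraction $2^{-k}$ of them. Averaging as in \eqref{eq:average}, we get $\sum_k2^{-k}\nu(A_k)\le2$ for $\nu\in\cM$. Therefore $K(a,r)\ge m/4$.

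The last assertion follows from Theorem \ref{thm:main}, since $(p')^{(1/p-1/r)_+}\sim(p')^{1/r'}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:endpoints}]
The range \eqref{eq:old} is covered by Theorem \ref{thm:finite}. In the other cases, by Theorem \ref{thm:main}, we must decide when $K(p',r)$ is finite.

Chains with one member show that $K(a,\infty)<\infty$ implies (M). For $a<\infty$ the converse is the first argument in Lemma \ref{lem:Kupper}, which uses only sets of finite outer measure. This proves $(i)$. Since $\mu_*$ is continuous along increasing sequences, (C) extends, with twice the constant, to chains with $\mu_*(A_L)<\infty$: intersect the chain with a large set of finite outer measure. Now $(ii)$ follows from Lemma \ref{lem:mur}$(ii)$. Under (M), condition (C) is equivalent to $K(\infty,\infty)<\infty$, which gives $(iii)$.

The setting of Proposition \ref{prop:tiles} satisfies (M) but not (C). For the opposite example, let $X$ be the disjoint union of the sets $W_m=\F_2^m\setminus\{0\}$, $m\ge1$, with the counting measure. Let $\mu(A)$ be the least number of sets of the form $\{v\in W_m\colon\xi\cdot v=1\}$ that cover $A$. Then $\mu(W_m)=m$, while averaging over $\xi$ gives $\mu_*(W_m)\le2$. So (M) fails. Given a chain, place one unit mass in each $W_m$ that it meets, at a point of the first member meeting $W_m$. The resulting $\nu$ is in $\cM$, and $\nu(A_j)$ is the number of sets $W_m$ met by $A_j$, which is at least $\mu_*(A_j)/2$. So (C) holds.
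\end{proof}

The last construction starts from a set function $\beta$ that is known to be far from every strongly subadditive one, compare \cite{BDFKNR}. We show that its small powers keep this property and have chain constant close to $1$.

\begin{proof}[Proof of Theorem \ref{thm:ssa}]
Choose $0<\theta<1$ with $(1-\theta)^{-1}\le1+\varepsilon$. On $X=\N^2$ put
\[
\beta(A)=\sup_{i\in\N}\#\big(A\cap(\{i\}\times\N)\big),\qquad\mu=\beta^\theta.
\]
This is an outer measure, and it is continuous along increasing sequences.

Let $A_1\subseteq\dots\subseteq A_L$ be nonempty sets with $\beta(A_L)<\infty$. For each integer $1\le k\le\beta(A_L)$, choose $k$ points in one row of the first $A_j$ with $\beta(A_j)\ge k$. For $k-1<t\le k$, let $\nu_t$ be the uniform measure of total mass $t$ on these points. Then $\nu_t(E)\le\min(t,\beta(E))$ for every $E$, and $\nu_t(A_j)=t$ for $t\le\beta(A_j)$. Define
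\[
\nu=\theta(1-\theta)\int_0^{\beta(A_L)}t^{\theta-2}\nu_t\diff t.
\]
We have
\begin{align*}
\nu(E)&\le\theta(1-\theta)\int_0^\infty t^{\theta-2}\min(t,\beta(E))\diff t=\mu(E),\\
\nu(A_j)&\ge\theta(1-\theta)\int_0^{\beta(A_j)}t^{\theta-1}\diff t=(1-\theta)\mu(A_j).
\end{align*}
Hence (M) and (C) hold, and all $D_{p,r}$ and $T_{p,r}$ are finite. Applying the construction to the level sets of simple functions with finite support, and passing to increasing limits, we obtain for every $f$
\[
(1-\theta)\norm{f}_{1,\infty}\le\sup_{\nu\in\cM}\int f\diff\nu\le\norm{f}_{1,\infty}.
\]
The middle term is countably subadditive in $f$, so $T_{1,\infty}\le1+\varepsilon$.

Suppose that $\sigma$ is monotone and strongly subadditive, with $\mu\le\sigma\le C\mu$. Fix $n$, and let $R_i=\{i\}\times\{1,\dots,n\}$ for $1\le i\le n$. Starting from $S_0=\emptyset$, we choose $S_i=S_{i-1}\cup\{x_i\}$ with $x_i\in R_i$. Every such set has $\sigma(S_i)\le C$. By strong subadditivity,
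\[
\sum_{x\in R_i}\big(\sigma(S_{i-1}\cup\{x\})-\sigma(S_{i-1})\big)\ge\sigma(S_{i-1}\cup R_i)-\sigma(S_{i-1})\ge n^\theta-C.
\]
So we can choose $x_i$ with $\sigma(S_i)-\sigma(S_{i-1})\ge(n^\theta-C)/n$. Summing over $i$ gives $C\ge n^\theta-C$, which is false for large $n$.
\end{proof}

\section{Appendix: basic inequalities for outer $L^p(\ell^r)$ spaces}

The following facts belong to the basic theory in \cite{DT}. We include the short proofs because we need constants independent of the exponents.

\begin{proposition}
Let all the exponents of the quasi-norms below lie in $[1,\infty]$, with $\frac1p=\frac1{p_1}+\frac1{p_2}$ and $\frac1r=\frac1{r_1}+\frac1{r_2}$, and let $\alpha>0$. In every setting,
\begin{align}
\norm{f^\alpha}_{p/\alpha,r/\alpha}&=\norm{f}_{p,r}^\alpha,\label{eq:scaling}\\
\norm{f+g}_{p,r}&\le2(\norm{f}_{p,r}+\norm{g}_{p,r}),\label{eq:quasi}\\
\norm{fg}_{p,r}&\le2\norm{f}_{p_1,r_1}\norm{g}_{p_2,r_2},\label{eq:holder}\\
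\norm{f}_{L^r(\omega)}&\le4\norm{f}_{r,r},\label{eq:RN}\\
\int fg\diff\omega&\le8\norm{f}_{p,r}\norm{g}_{p',r'}.\label{eq:pairing}
\end{align}
Moreover, for $p<\infty$,
\begin{equation}\label{eq:discrete}
\frac12\sum_{k\in\Z}2^{kp}\mu(\ell^r(f)>2^k)\le\norm{f}_{p,r}^p\le2^p\sum_{k\in\Z}2^{kp}\mu(\ell^r(f)>2^k).
\end{equation}
\end{proposition}
\begin{proof}
The identity \eqref{eq:scaling} is a change of variables, and \eqref{eq:discrete} follows from monotonicity in $\lambda$. For $p=\infty$, \eqref{eq:quasi} and \eqref{eq:holder} hold with constant $1$ by the inequalities of Minkowski and H\"older. Let $p<\infty$. Taking unions of exceptional sets, we get
\[
\mu(\ell^r(f+g)>2\lambda)\le\mu(\ell^r(f)>\lambda)+\mu(\ell^r(g)>\lambda),
\]
which integrates to \eqref{eq:quasi}. In the same way,
\[
\mu(\ell^r(fg)>\lambda)\le\mu(\ell^{r_1}(f)>\lambda^{p/p_1})+\mu(\ell^{r_2}(g)>\lambda^{p/p_2}).
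\]
If both quasi-norms on the right of \eqref{eq:holder} are at most $1$, this integrates to $\norm{fg}_{p,r}^p\le2$; a term with $p_i=\infty$ vanishes. Homogeneity gives \eqref{eq:holder}.

For \eqref{eq:RN}, the case $r=\infty$ is trivial, and by \eqref{eq:scaling} we may take $r=1$. Let $\norm{f}_{1,1}<1$. By \eqref{eq:discrete} there are sets $B_k$ with $\norm{f1_{B_k^c}}_{\infty,1}\le2^k$ and $\sum_k2^k\mu(B_k)\le2$. The function $f$ vanishes almost everywhere outside $\bigcup_kB_k$, and $\limsup_{k\to+\infty}B_k$ is null. Hence
\[
\int f\diff\omega\le\sum_k\int_{B_k\setminus B_{k+1}}f\diff\omega\le\sum_k2^{k+1}\mu(B_k)\le4.
\]
Finally, \eqref{eq:pairing} combines \eqref{eq:RN} with \eqref{eq:holder}.
\end{proof}

\end{document}
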